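\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[description]{font=\normalfont\scshape}
\newtheoremstyle{again}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{again}
\newtheorem*{repeated}{Repeat}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\isid}{\textup{isi-d}}
\newcommand{\isif}{\textup{isi-f}}
\newcommand{\lK}{\textup{lK}}
\newcommand{\eqL}{\equiv^{\mathrm{L}}}
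\DeclareMathOperator{\gtp}{gtp}
\DeclareMathOperator{\colim}{colim}
\newcommand{\ind}{\mathop{\raisebox{-.5ex}{\ooalign{$\smile$\cr\hss\raisebox{.7ex}{$|$}\hss\cr}}}\nolimits}

\title{A short proof of canonicity for NSOP$_1$-like independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamsma showed that in an AECat with the amalgamation property and the existence axiom, an NSOP$_1$-like independence relation has to be the one given by long Kim-dividing.

We give a short and self-contained proof. It needs no calculus of club sets or of Lascar strong Galois types, and it obtains independent sequences by restricting a single Galois type. Of club local character only unboundedness is used. Canonicity of simple independence follows from the same lemmas.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A good notion of independence, when there is one, tends to be unique. Kim and Pillay \cite[Theorem 4.2]{KP97} proved that a first-order theory carrying an independence relation with certain properties is simple, and that the relation is then non-forking. In NSOP$_1$ theories the corresponding role is played by the Kim-independence of Kaplan and Ramsey \cite{KR20}. That relation can fail base monotonicity, so its local character is usually formulated with club sets or continuous chains, following \cite{KRS19}.

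Such canonicity theorems do not depend on compactness. They were proved for stable independence in abstract elementary classes \cite{BGKV16} and in accessible categories \cite{LRV19}. Simple independence was treated in \cite{Kam20} in the setting of AECats, which covers first-order, positive and continuous logic as well as abstract elementary classes. Kamsma \cite{Kam22} then settled the NSOP$_1$-like case, with long Kim-dividing in place of Kim-dividing. His results have since been applied in \cite{AHKK23, KR23}, and we are not aware of another proof of them.

\textbf{Main results.} We give a simpler proof of the following theorem, with its hypotheses and definitions unchanged. Here $\ind^\lK$ is the negation of long Kim-dividing.

\begin{theorem}[{\cite[Theorem 1.1]{Kam22}}]
\label{thm:main}
Fix an AECat $(\C, \M)$ with the amalgamation property and a base class $\B$ for which the $\B$-existence axiom holds. Then every NSOP$_1$-like independence relation over $\B$ coincides with $\ind^\lK$ over $\B$.
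\end{theorem}

The outline goes back to \cite{KP97} and is shared with \cite{Kam22}. The independence theorem makes an independent type consistent along independent sequences, and local character gives the converse. We make three changes, each of which removes a technical layer.

\begin{enumerate}[label=(\arabic*)]
\item Local character provides a small base, which lies inside an initial segment of the sequence. One usually goes on to make the base \emph{equal} to an initial segment. This is done by base monotonicity in \cite[Proposition 6.12]{Kam20}, and by shrinking the segments and intersecting club sets in \cite[Lemma 2.17, Fact 4.8, Lemma 4.15]{Kam22}. We leave the base where it is, as ordinary monotonicity turns out to be enough (Lemma \ref{lem:local}).

\item We apply the pigeonhole principle to ordinary Galois types over the model in which the given type lives. The recursion of \cite[Lemma 7.2]{Kam22} can then be run on Galois types alone (Lemma \ref{lem:consistent}). The results on Lascar strong Galois types and on strong extension \cite[3.3--3.5, 4.12, 4.13]{Kam22} are no longer needed.

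\item We read off independent sequences from one Galois type over a chain that is built in advance (Proposition \ref{prop:sequences}), much as Morley sequences are classically generated by a global type. This replaces the two constructions \cite[Proposition 4.18]{Kam22} and \cite[Lemma 6.14]{Kam20}, and unlike the latter it does not use \textsc{Union}.
\end{enumerate}

The only result we quote is Fact \ref{fact:accessible}, on accessible categories. Our lemmas also give the two companion theorems of \cite{Kam22}, in which $\ind^\isid$ and $\ind^\isif$ are the negations of isi-dividing and isi-forking.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Kam22}}]
\label{thm:simple}
In an AECat with the amalgamation property, a simple independence relation over $\B$ coincides over $\B$ with $\ind^\isid$, with $\ind^\isif$, with $\ind^\lK$ and with every NSOP$_1$-like independence relation over $\B$.
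\end{theorem}

\textbf{Overview.} Section \ref{sec:aecats} fixes the setting. Section \ref{sec:independence} lists the axioms for independence and constructs independent sequences. Section \ref{sec:dividing} defines the notions of dividing and draws the one consequence of the existence axiom that we need. The theorems are proved in Section \ref{sec:canonicity}. The definitions throughout are those of \cite{Kam20, Kam22}, in abbreviated notation.

\section{AECats and Galois types}
\label{sec:aecats}

As in \cite{Kam22}, the letters $\kappa$, $\lambda$ and $\mu$ range over regular cardinals.

\begin{fact}[{\cite[Chapter 2]{AR94}}]
\label{fact:accessible}
Each object of an accessible category is $\kappa$-presentable for all sufficiently large $\kappa$. The category is $\kappa$-accessible for arbitrarily large $\kappa$. For such $\kappa$ every object is a $\kappa$-directed colimit of $\kappa$-presentable objects, and up to isomorphism there is only a set of these.
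\end{fact}

\begin{definition}
An \emph{AECat} $(\C, \M)$ is an accessible category $\C$, all of whose arrows are monic, with an accessible full subcategory $\M$ that has directed colimits, preserved by the inclusion. Objects of $\M$ are \emph{models}, and arrows between models are \emph{extensions}. The \emph{amalgamation property} (AP) says that every span in $\M$ can be completed to a commuting square in $\M$.
\end{definition}

\begin{convention}
From now on $(\C, \M)$ is an AECat with AP. An arrow into a model keeps its name when composed with an unnamed extension. We write $a \leq b$ if $a$ factors through $b$. A submodel $K \leq N$ also stands for its arrow $K \to N$, and $N$ stands for its own identity arrow.
\end{convention}

\begin{definition}
Finite tuples of arrows $\bar a$ into $M$ and $\bar a'$ into $M'$ have the same \emph{Galois type}, written $\gtp(\bar a; M) = \gtp(\bar a'; M')$, if they become equal in some common extension $M \to N \leftarrow M'$. We write $\bar a \equiv_c \bar a'$ if $(\bar a, c)$ and $(\bar a', c)$ have the same Galois type.
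\end{definition}

By AP this is an equivalence relation. It is unaffected by passing to extensions, so we often omit the ambient model. It is preserved by deleting corresponding entries, and by adding entries obtained by precomposing corresponding entries with the same arrow. In particular $\equiv_d$ implies $\equiv_c$ when $c \leq d$. Finally, if $\gtp(\bar a; M) = \gtp(\bar a'; M')$ and $x$ is an arrow into $M$, then the image $x'$ of $x$ in the common extension satisfies $\gtp(x, \bar a) = \gtp(x', \bar a')$. We use these observations freely.

\begin{lemma}
\label{lem:basic}
Let $M$ be a model.
\begin{enumerate}[label=(\roman*)]
\item If $\M$ is $\kappa$-accessible, then finitely many arrows into $M$ with $\kappa$-presentable domains factor through a $\kappa$-presentable submodel of $M$.
\item The Galois types of tuples with given domains form a set.
\item Any set of extensions of $M$ can be amalgamated over $M$.
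\item For each object $B$ there is an extension $M \to M^+$ such that every arrow from $B$ into an extension of $M$ is $\equiv_M$-equivalent to an arrow into $M^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $M$ as a $\kappa$-directed colimit of $\kappa$-presentable models, and recall that this is also a colimit in $\C$. By (i), for suitable $\kappa$ all the types in (ii) are represented in $\kappa$-presentable models, which gives (ii). For (iii), well-order the set, use AP at successor stages and take colimits at limit stages. For (iv), choose a representative of each of the types in question and apply (iii).
\end{proof}

\begin{definition}
For arrows into a model $N$, having the same \emph{Lascar strong Galois type} over $c$, written $\bar a \eqL_c \bar a'$, is the transitive closure of the following relation: $\bar a \equiv_K \bar a'$ for some model $K$ with $c \leq K \leq N'$, where $N'$ is an extension of $N$.
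\end{definition}

All we need about $\eqL_c$ is that it is transitive, that it follows from $\equiv_K$ for any model $K \geq c$, and that it implies $\equiv_c$. This is immediate from the definition.

\section{Independence relations}
\label{sec:independence}

A \emph{base class} is an isomorphism-closed class $\B$ of objects of $\C$ that contains all models. We write $c \in \B$ if the domain of $c$ is in $\B$. An \emph{independence relation over $\B$} is a class of triples of subobjects of models $M$, written $a \ind_c^M b$ in terms of representing arrows, in which always $c \in \B$.

\begin{definition}
\label{def:nsop1}
Such a relation is \emph{NSOP$_1$-like} if it has the following properties. The first one allows us to omit the ambient model $M$.
\begin{description}
\item[Invariance] Whether $a \ind_c^M b$ holds depends only on $\gtp(a, b, c; M)$.
\item[Monotonicity] If $a \ind_c b$ and $a' \leq a$, then $a' \ind_c b$.
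\item[Symmetry] If $a \ind_c b$, then $b \ind_c a$.
\item[Transitivity] If $c \leq d$, $a \ind_c d$ and $a \ind_d b$, then $a \ind_c b$.
\item[Existence] We have $a \ind_c c$ whenever $c \in \B$.
\item[Extension] If $a \ind_c b$ and $b \leq b'$, then some $a'$ in an extension satisfies $(a', b) \equiv_c (a, b)$ and $a' \ind_c b'$.
\item[Union] If $b$ is induced on the colimit of a directed system by a cocone $(b_i)_i$ into $M$, and $a \ind_c b_i$ for all $i$, then $a \ind_c b$.
\item[Club Local Character] For each $\mu$ there is a regular cardinal $\Upsilon(\mu)$ with the following property. If $\kappa \geq \Upsilon(\mu)$, the domain of $a$ is $\mu$-presentable and $K \leq M$ is a model, then $a \ind_{K_0} K$ for all $K_0$ in some club set of $\kappa$-presentable submodels of $K$.
\item[Independence Theorem] If $a \ind_c b$, $a' \ind_c b'$, $b \ind_c b'$ and $a \eqL_c a'$ hold in $M$, then some $a^*$ in an extension satisfies $(a^*, b) \eqL_c (a, b)$, $(a^*, b') \eqL_c (a', b')$ and $a^* \ind_c M$.
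\end{description}
A \emph{club set} is a nonempty set that is closed under colimits of chains of length less than $\kappa$, and \emph{unbounded}: each $\kappa$-presentable submodel of $K$ lies below one of its members. The relation is \emph{simple} if it has one further property.
\begin{description}
\item[Base-Monotonicity] If $a \ind_c b$ and $c \leq d \leq b$ with $d \in \B$, then $a \ind_d b$.
\end{description}
\end{definition}

An NSOP$_1$-like relation also has the next two properties. The first follows from \textsc{Monotonicity} and \textsc{Symmetry}, and the second from \textsc{Existence} and \textsc{Extension}.
\begin{description}
\item[Right-Monotonicity] If $a \ind_c b$ and $b' \leq b$, then $a \ind_c b'$.
\item[Full Existence] For arrows $b, c$ into $M$ with $c \in \B$, some $b'$ in an extension satisfies $b' \equiv_c b$ and $b' \ind_c M$.
\end{description}

\begin{definition}
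Let $(b_i)_{i < \lambda}$ be arrows into $N$ with a common domain. A \emph{chain of initial segments over $c$} is a continuous chain $(M_i)_{i < \lambda}$ of submodels of $N$ with $c \leq M_0$ and $b_i \leq M_{i+1}$ for all $i$. The sequence is
\begin{enumerate}[label=(\roman*)]
\item an \emph{isi-sequence over $c$} if it has such a chain with $b_i \equiv_{M_i} b_j$ for all $i \leq j$;
\item \emph{$\ind_c$-independent} if it has such a chain with $b_i \ind_c M_i$ for all $i$.
\end{enumerate}
Given $b, c$ into $M$, a \emph{sequence of copies of $b$ over $c$} is a sequence in an extension of $M$ with $b_i \equiv_c b$ for all $i$.
\end{definition}

\begin{proposition}
\label{prop:sequences}
Suppose that $\ind$ satisfies \textsc{Invariance}, \textsc{Right-Monotonicity} and \textsc{Full Existence} over $\B$. Let $b, c$ be arrows into $M$ with $c \in \B$. For every $\lambda$ there is an $\ind_c$-independent isi-sequence $(b_i)_{i < \lambda}$ of copies of $b$ over $c$.
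\end{proposition}

\begin{proof}
Form the continuous chain $(M_i)_{i \leq \lambda}$ with $M_0 = M$ and $M_{i+1} = M_i^+$, applying Lemma \ref{lem:basic}(iv) to the domain of $b$. Take $b^* \equiv_c b$ with $b^* \ind_c M_\lambda$, and for each $i < \lambda$ choose $b_i$ into $M_{i+1}$ with $b_i \equiv_{M_i} b^*$. Then $b_i \equiv_c b$, and $b_i \equiv_{M_i} b^* \equiv_{M_i} b_j$ for $i \leq j$. Also $b^* \ind_c M_i$ by \textsc{Right-Monotonicity}, so $b_i \ind_c M_i$ by \textsc{Invariance}.
\end{proof}

\section{Isi-dividing, isi-forking and long Kim-dividing}
\label{sec:dividing}

\begin{definition}
Let $p = \gtp(a, b, c; M)$. Given copies $(b_i)_{i \in I}$ of $b$ over $c$ in $N$, we call $p$ \emph{consistent} for $(b_i)_{i \in I}$ if some $a'$ in an extension of $N$ satisfies $(a', b_i) \equiv_c (a, b)$ for all $i \in I$. Such an $a'$ is a \emph{realisation}. A sequence $(b_i)_{i < \lambda}$ of copies of $b$ over $c$ \emph{witnesses dividing} of $p$ if there is $\kappa < \lambda$ such that $p$ is inconsistent for every subsequence of cardinality $\kappa$.
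\begin{enumerate}[label=(\roman*)]
\item The type $p$ \emph{isi-divides} if, for all sufficiently large $\lambda$, some isi-sequence over $c$ of length $\lambda$ witnesses dividing of $p$. Otherwise we write $a \ind_c^\isid b$.
\item The type $p$ \emph{isi-forks} if some extension $N$ of $M$ contains a family $(a_j, d_j)_{j \in J}$ with two properties. First, each $\gtp(a_j, d_j, c; N)$ isi-divides. Second, whenever $a'$ in an extension of $N$ satisfies $(a', b) \equiv_c (a, b)$, there is $j \in J$ with $(a', d_j) \equiv_c (a_j, d_j)$. Otherwise we write $a \ind_c^\isif b$.
\item The type $p$ \emph{long Kim-divides} if, for all sufficiently large $\lambda$, some $\ind_c^\isif$-independent sequence of length $\lambda$ witnesses dividing of $p$. Otherwise we write $a \ind_c^\lK b$.
\end{enumerate}
The \emph{$\B$-existence axiom} states that $a \ind_c^\isif c$ for all $a$ and all $c \in \B$.
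\end{definition}

Precomposing $a$, $b$ or $c$ with an isomorphism, and the witnesses accordingly, changes none of these notions. So they are relations on subobjects. Witnesses remain witnesses in any further extension, so by AP each of the three relations satisfies \textsc{Invariance}.

The next lemma is the part of \cite[Proposition 6.11]{Kam22} that we need, and it is proved in the same way.

\begin{lemma}
\label{lem:forking}
The relation $\ind^\isif$ satisfies \textsc{Right-Monotonicity}. Under the $\B$-existence axiom it satisfies \textsc{Full Existence} over $\B$.
\end{lemma}

\begin{proof}
If $b' \leq b$, then a family witnessing that $\gtp(a, b', c)$ isi-forks does the same for $\gtp(a, b, c)$. This is the first claim.

Suppose that \textsc{Full Existence} fails for $b, c$ into $M$, with $c \in \B$. Take $M^+$ as in Lemma \ref{lem:basic}(iv) for the domain of $b$. For each arrow $x \equiv_c b$ into $M^+$ the type $\gtp(x, M, c)$ isi-forks, and we choose a witnessing family. By Lemma \ref{lem:basic}(iii) we may place all these families in one extension $N$ of $M^+$. Any $b' \equiv_c b$ in an extension of $N$ satisfies $b' \equiv_M x$ for one of these $x$, so $(b', d_j) \equiv_c (a_j, d_j)$ for some member $(a_j, d_j)$ of the family chosen for $x$. The union of the families therefore witnesses that $\gtp(b, c, c)$ isi-forks, contrary to the $\B$-existence axiom.
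\end{proof}

\section{Canonicity}
\label{sec:canonicity}

Throughout this section $\ind$ is an NSOP$_1$-like independence relation over $\B$. We first show that consistency along an independent sequence implies independence.

\begin{lemma}
\label{lem:local}
Let $a, b, c$ be arrows into $M$ with $c \in \B$, and suppose that $a \ind_c b$ fails. Then, for all sufficiently large $\lambda$, every $\ind_c$-independent sequence $(b_i)_{i < \lambda}$ of copies of $b$ over $c$ witnesses dividing of $\gtp(a, b, c)$.
\end{lemma}

\begin{proof}
Let the domain of $a$ be $\mu$-presentable. Choose $\kappa \geq \Upsilon(\mu)$ such that $\M$ is $\kappa$-accessible and the domain of $c$ is $\kappa$-presentable. Let $\lambda > \kappa$, and let $(b_i)_{i < \lambda}$ be as in the statement, with $b_i \ind_c M_i$. Suppose for a contradiction that $a'$ is a realisation for $(b_i)_{i \in I}$, where $|I| = \kappa$. We may assume that $I$ has order type $\kappa$. Put $K = \colim_{i \in I} M_i$, so that $c \leq K$ and $b_i \leq K$ for all $i \in I$.

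By Lemma \ref{lem:basic}(i) and the unboundedness in \textsc{Club Local Character}, there is a $\kappa$-presentable model $K_0$ with $c \leq K_0 \leq K$ and $a' \ind_{K_0} K$. The colimit defining $K$ is $\kappa$-directed, so $K_0 \leq M_i$ for some $i \in I$. Applying \textsc{Right-Monotonicity} to $b_i \ind_c M_i$ and to $a' \ind_{K_0} K$, and then \textsc{Symmetry} to the latter, we get
\[
b_i \ind_c K_0 \qquad \text{and} \qquad b_i \ind_{K_0} a'.
\]
Hence $b_i \ind_c a'$ by \textsc{Transitivity}. Since $(a', b_i) \equiv_c (a, b)$, \textsc{Symmetry} and \textsc{Invariance} give $a \ind_c b$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:compare}
Over $\B$ we have $\ind^\isif \implies \ind^\isid \implies \ind$. In particular, for $c \in \B$ every $\ind_c^\isif$-independent sequence is $\ind_c$-independent.
\end{corollary}

\begin{proof}
If $\gtp(a, b, c)$ isi-divides, then the single pair $(a, b)$ witnesses that it isi-forks. If $a \ind_c b$ fails, then by Lemma \ref{lem:local} the isi-sequences that Proposition \ref{prop:sequences} provides for $\ind$ show that $\gtp(a, b, c)$ isi-divides.
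\end{proof}

For the converse of Lemma \ref{lem:local} we iterate the \textsc{Independence Theorem}. This is the only use of \textsc{Union}.

\begin{lemma}
\label{lem:consistent}
Let $(b_i)_{i < \lambda}$ be an $\ind_c$-independent sequence in $N$, and let $M$ be a model with $c \leq M \leq N$. Suppose that $k \in I \subseteq \lambda$ and that $b_i \equiv_M b_k$ for all $i \in I$. If $a \ind_c b_k$, then $\gtp(a, b_k, c)$ is consistent for $(b_i)_{i \in I}$.
\end{lemma}

\begin{proof}
Let $(m_i \colon M_i \to N)_{i < \lambda}$ be a chain of initial segments over $c$ with $b_i \ind_c M_i$, and let $m_\lambda \colon M_\lambda \to N$ be its colimit. By \textsc{Extension} we may enlarge $N$ and change $a$, keeping $\gtp(a, b_k, c)$, so that also $a \ind_c M_0$.

We now hold $a$ fixed and build a copy of the chain. That is, we construct a continuous chain of models $(P_i)_{i \leq \lambda}$ and arrows $f_i \colon M_i \to P_i$ commuting with the two chains, starting from $P_0 = N$ and $f_0 = m_0$, such that
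\begin{enumerate}[label=(\roman*)]
\item $a \ind_c f_i$ for all $i \leq \lambda$;
\item $(a, f_{i+1} b_i) \equiv_c (a, b_k)$ for all $i \in I$, viewing $b_i$ as an arrow into $M_{i+1}$.
\end{enumerate}
At limit stages we take colimits, and (i) holds by \textsc{Union}.

Suppose that $f_i$ is given. Amalgamating $f_i$ with $m_i$ yields an arrow $x$ into an extension $Q$ of $N$ with $\gtp(x, m_i; Q) = \gtp(a, f_i; P_i)$. As $f_i$ and $m_i$ both restrict to $m_0$, we have $x \equiv_{M_0} a$, and (i) gives $x \ind_c M_i$. We claim that some $y$ in an extension $Q'$ of $Q$ satisfies
\[
y \equiv_{M_i} x, \qquad y \ind_c M_{i+1}, \qquad \text{and, if } i \in I, \quad (y, b_i) \equiv_c (a, b_k).
\]
If $i \notin I$, this is \textsc{Extension}. If $i \in I$, then $b_i \equiv_M b_k$, so after enlarging $Q$ there is $a_i$ with $(a_i, b_i) \equiv_M (a, b_k)$. Then
\[
x \equiv_{M_0} a \equiv_M a_i,
\]
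and so $x \eqL_c a_i$. We also have $x \ind_c M_i$, $a_i \ind_c b_i$ and $M_i \ind_c b_i$. The \textsc{Independence Theorem} gives $y$ with $y \equiv_{M_i} x$, $(y, b_i) \equiv_c (a_i, b_i)$ and $y \ind_c Q$, which proves the claim.

Since $\gtp(y, m_i; Q') = \gtp(a, f_i; P_i)$, there are an extension $P_i \to P_{i+1}$ and an arrow $g \colon Q' \to P_{i+1}$ with $g y = a$ and $g m_i = f_i$. In particular $g c = c$. Put $f_{i+1} = g m_{i+1}$. This extends $f_i$, and applying $g$ to the claim gives (i) for $i + 1$ and (ii) for $i$.

Finally, amalgamating $f_\lambda$ with $m_\lambda$ yields $a'$ in an extension of $N$ such that $\gtp(a', m_\lambda) = \gtp(a, f_\lambda)$. By (ii) it is a realisation for $(b_i)_{i \in I}$.
\end{proof}

\begin{repeated}[Theorem \ref{thm:main}]
Fix an AECat $(\C, \M)$ with the amalgamation property and a base class $\B$ for which the $\B$-existence axiom holds. Then every NSOP$_1$-like independence relation over $\B$ coincides with $\ind^\lK$ over $\B$.
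\end{repeated}

\begin{proof}
Let $a, b, c$ be arrows into $M$ with $c \in \B$, and put $p = \gtp(a, b, c; M)$.

Suppose that $a \ind_c b$ fails. By Lemma \ref{lem:forking} and Proposition \ref{prop:sequences} there are $\ind_c^\isif$-independent sequences of copies of $b$ over $c$ of every length $\lambda$. They are $\ind_c$-independent by Corollary \ref{cor:compare}, so for all large $\lambda$ they witness dividing of $p$ by Lemma \ref{lem:local}. Thus $p$ long Kim-divides.

Suppose that $a \ind_c b$. Let $\lambda$ exceed the number of Galois types over $M$ of arrows with the same domain as $b$ (Lemma \ref{lem:basic}(ii)). Let $(b_i)_{i < \lambda}$ be any $\ind_c^\isif$-independent sequence of copies of $b$ over $c$. It is $\ind_c$-independent by Corollary \ref{cor:compare}. As $\lambda$ is regular, there is $I \subseteq \lambda$ of cardinality $\lambda$ on which $\gtp(b_i, M)$ is constant. Fix $k \in I$, and take $a'$ in an extension with $(a', b_k) \equiv_c (a, b)$. Then $a' \ind_c b_k$, so $p$ is consistent for $(b_i)_{i \in I}$ by Lemma \ref{lem:consistent}. Hence the sequence does not witness dividing of $p$. This holds for all large $\lambda$, so $p$ does not long Kim-divide.
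\end{proof}

\begin{remark}
Local character entered only through the choice of $K_0$ in Lemma \ref{lem:local}. So Theorem \ref{thm:main} remains true with ``unbounded set'' in place of ``club set'' in Definition \ref{def:nsop1}.

The proof also covers the variant in \cite[Remark 4.16]{Kam22}. That variant assumes only that, for $\kappa \geq \Upsilon(\mu)$, every continuous chain $(K_i)_{i < \kappa}$ of $\kappa$-presentable submodels has a member $K_i$ with $a' \ind_{K_i} \colim_{j < \kappa} K_j$. If the base needed in Lemma \ref{lem:local} did not exist, then \textsc{Union} would let us build such a chain between $c$ and $K$ in which $a' \ind_{K_i} K_{i+1}$ fails for every $i$. This contradicts the assumption, by \textsc{Right-Monotonicity}.
\end{remark}

We finish with the simple case, following the reduction in \cite[Section 7]{Kam22} and using the lemmas above.

\begin{repeated}[Theorem \ref{thm:simple}]
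In an AECat with the amalgamation property, a simple independence relation over $\B$ coincides over $\B$ with $\ind^\isid$, with $\ind^\isif$, with $\ind^\lK$ and with every NSOP$_1$-like independence relation over $\B$.
\end{repeated}

\begin{proof}
Let $\ind$ be simple, let $a \ind_c b$, and let the domain of $b$ be $\mu$-presentable. Take $\Upsilon(\mu) \leq \kappa < \lambda$ and an isi-sequence $(b_i)_{i < \lambda}$ of copies of $b$ over $c$ in $N$, with initial segments $(M_i)_{i < \lambda}$. We have $b_\kappa \ind_K M_\kappa$ for some $\kappa$-presentable model $K \leq M_\kappa$, and $K \leq M_j$ for some $j < \kappa$. By \textsc{Base-Monotonicity}, $b_\kappa \ind_{M_j} M_\kappa$. Since $b_i \equiv_{M_i} b_\kappa$ for $i < \kappa$, the sequence $(b_i)_{j \leq i < \kappa}$ is $\ind_{M_j}$-independent, and its terms have the same Galois type over $M_j$.

By \textsc{Extension} there is $a'$ with $(a', b_j) \equiv_c (a, b)$ and $a' \ind_c N$. Then $a' \ind_{M_j} b_j$ by \textsc{Base-Monotonicity} and \textsc{Right-Monotonicity}. Lemma \ref{lem:consistent}, with base $M_j$, now shows that $\gtp(a, b, c)$ is consistent for $(b_i)_{j \leq i < \kappa}$. As $\kappa$, $\lambda$ and the sequence were arbitrary, $a \ind_c^\isid b$. Together with Corollary \ref{cor:compare} this gives $\ind = \ind^\isid$.

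Suppose that $a \ind_c b$, while a family $(a_j, d_j)_{j \in J}$ in $N$ witnesses that $\gtp(a, b, c)$ isi-forks. Choose $a'$ with $(a', b) \equiv_c (a, b)$ and $a' \ind_c N$. Then some $\gtp(a', d_j, c)$ isi-divides although $a' \ind_c d_j$, which is impossible. So $\ind = \ind^\isif$ as well. The $\B$-existence axiom now follows from \textsc{Existence}, and Theorem \ref{thm:main} gives the remaining claims.
\end{proof}

\end{document}
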